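\documentclass[11pt]{article}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dinv}{dinv}
\DeclareMathOperator{\area}{area}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\Dy}{\mathscr{D}}
\newcommand{\bpi}{\boldsymbol{\pi}}
\newcommand{\se}{\mathsf{e}}
\newcommand{\sn}{\mathsf{n}}
\newcommand{\sQ}{\mathsf{Q}}

\title{Andrews--Gordon--Bressoud identities of type $\mathrm{A}$\\
for every rank and level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
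We prove subtraction-free Rogers--Ramanujan-type identities for the
principal characters of the vacuum module and the balanced module of
$\mathrm{A}_{a-1}^{(1)}$ at level $b$, for all $a,b\geq 2$.
The identities recently obtained in arbitrary rank by Huang, Lau and Ono
require $a$ and $b$ to be coprime, and generalise identities of Andrews
and Gordon.
Removing this restriction supplies the higher-rank counterpart of
Bressoud's identities for even moduli.
Our sums run over sequences of rectangular Dyck paths, and for
$\gcd(a,b)\leq 2$ we reduce them to manifestly positive multisums indexed
by plane partitions.
The proof combines a positive Hall--Littlewood expansion of a power-sum
plethysm with two specialisations of Mellit's rational shuffle theorem.
\end{abstract}

\section{Introduction}

Write $(z;q)_n:=\prod_{i=0}^{n-1}(1-zq^i)$ for
$n\in\mathbb{N}_0\cup\{\infty\}$, set $1/(q;q)_n:=0$ for $n<0$, and put
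$\theta(z;q):=(z;q)_{\infty}(q/z;q)_{\infty}$.
For $k\geq 1$, $0\leq i\leq k$, $\tau\in\{0,1\}$ and $K:=2k+\tau+2$,
\begin{equation}\label{Eq_AGB}
\sum_{\lambda_1\geq\cdots\geq\lambda_k\geq 0}
\frac{q^{\lambda_1^2+\dots+\lambda_k^2+\lambda_{i+1}+\dots+\lambda_k}}
{(q^{2-\tau};q^{2-\tau})_{\lambda_k}
\prod_{j=1}^{k-1}(q;q)_{\lambda_j-\lambda_{j+1}}}
=\frac{(q^K;q^K)_{\infty}}{(q;q)_{\infty}}\,\theta(q^{i+1};q^K).
\end{equation}
For odd $K$ these are the Andrews--Gordon identities \cite{Andrews74},
beginning with the Rogers--Ramanujan identities at $K=5$.
For even $K$ they are due to Bressoud \cite{Bressoud80}.

The products in \eqref{Eq_AGB} are the principal characters of
$\mathrm{A}_1^{(1)}$.
To describe their analogues in higher rank, fix integers $a,b\geq 2$ and set
\[
K:=a+b,\qquad g:=\gcd(a,b),\qquad \delta:=\tfrac12(ab-K+g).
\]
Given integers $\nu_0<\dots<\nu_{a-1}<\nu_a:=\nu_0+K$, the level-$b$
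standard module of $\mathrm{A}_{a-1}^{(1)}$ of highest weight
$\sum_{i=1}^a(\nu_i-\nu_{i-1}-1)\Lambda_i$, where $\Lambda_a:=\Lambda_0$,
has principal character
\[
\chi_{\nu}(q):=\frac{(q^K;q^K)_{\infty}^{a-1}}{(q;q)_{\infty}^{a-1}}
\prod_{0\leq i<j<a}\theta\big(q^{\nu_j-\nu_i};q^K\big).
\]
It is a long-standing problem to equate these products with positive sums
of the kind seen in \eqref{Eq_AGB}.

For $a=3$, Andrews, Schilling and Warnaar \cite{ASW99} found multisums at
every modulus, but for $\chi_{\nu}(q)/(q;q)_{\infty}$ rather than for
$\chi_{\nu}(q)$.
The unwanted factor was removed for $K=7$ in \cite{ASW99,CW19}, for $K=8$
in \cite{CDU22} and for $K=6$ in \cite{Tsuchioka22}.
Warnaar \cite{W23} removed it for all $K$ prime to $3$, and his
$\mathrm{A}_2$ Bailey tree \cite{W-tree}, which settled a conjecture of
Kanade and Russell \cite{KR23}, greatly enlarged the set of weights that can
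be treated.
The extension to arbitrary rank is the main question left open in
\cite{W-tree}.
A breakthrough came from the geometry of the curve $X^a=Y^b$.
For coprime $a$ and $b$, Huang, Jiang and Oblomkov \cite{HJO26} conjectured
a positive multisum for the character of the \emph{balanced} module, and
Huang, Lau and Ono \cite{HLO26} proved this by means of the rational shuffle
theorem.
For $a=2$ coprimality means that $K$ is odd, so these results do not
include any of Bressoud's identities.

In this paper we dispense with coprimality.
We treat the two sequences
\[
\nu^{(0)}:=\big(\lfloor iK/a\rfloor\big)_{0\leq i<a}
\quad\text{and}\quad
\nu^{(1)}:=(0,1,\dots,a-1),
\]
which label the balanced module and the vacuum module $L(b\Lambda_0)$,
respectively.

Define the \emph{height} of a point of $\mathbb{Z}^2$ by $\ell(x,y):=by-ax$,
and the height of a step of a lattice path to be that of its endpoint.
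Let $\Dy$ be the set of paths from $(0,0)$ to $(b,a)$, made of unit north
and east steps, on which $\ell\geq 0$.
Let $\Gamma\in\Dy$ be the path through the corner $(0,a)$, and
$\Dy^{\circ}:=\Dy\setminus\{\Gamma\}$.
We say that an east step $\se$ \emph{attacks} a north step $\sn$ if
\[
0\leq\ell(\sn)-\ell(\se)<K.
\]
For $\pi,\sigma\in\Dy$ we need four statistics:
\begin{itemize}
\item $\abs{\pi}$ is the number of unit cells of $[0,b]\times[0,a]$
above $\pi$;
\item $c(\pi)$ is the number of steps of $\pi$ of height $0$, that is, the
number of its returns to the diagonal, so that $1\leq c(\pi)\leq g$;
\item $\dinv(\pi)$ is the number of attacking pairs $(\se,\sn)$ in $\pi$
with $\se$ preceding $\sn$;
\item $d(\pi,\sigma)$ is the number of attacking pairs $(\se,\sn)$ with
$\se$ in $\pi$ and $\sn$ in $\sigma$.
\end{itemize}
Put $\langle\pi,\sigma\rangle:=d(\pi,\sigma)+c(\pi)-K$, and for
$\bpi=(\pi_1,\dots,\pi_n)\in\Dy^n$ let
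\[
\abs{\bpi}:=\sum_{i=1}^n\abs{\pi_i},\qquad
\norm{\bpi}:=\sum_{i=1}^n\dinv(\pi_i)+
\sum_{1\leq i<j\leq n}\langle\pi_i,\pi_j\rangle.
\]

\begin{theorem}[$\mathrm{A}_{a-1}^{(1)}$ Andrews--Gordon--Bressoud
identities]\label{Thm_main}
For all integers $a,b\geq 2$ and $\eta\in\{0,1\}$,
\begin{equation}\label{Eq_main}
\sum_{n=0}^{\infty}\,\sum_{\bpi\in(\Dy^{\circ})^n}
\frac{q^{\norm{\bpi}+\eta\abs{\bpi}}}
{\prod_{j=1}^n\big(1-q^{c(\pi_1)+\dots+c(\pi_j)}\big)}
=\chi_{\nu^{(\eta)}}(q).
\end{equation}
\end{theorem}

If $g=1$ the denominator is $(q;q)_n$, and the case $g=1$, $\eta=0$ is the
theorem of Huang, Lau and Ono.
Our main concern is $g>1$.
For $a=b=2$ the set $\Dy^{\circ}$ has one element, which returns to the
diagonal twice, and the sum is $\sum_n q^{n^2+\eta n}/(q^2;q^2)_n$.
The change of base in Bressoud's identities is thus accounted for by returns.
For $a=b=3$ the data are
\[
\begin{array}{c|ccc|cccc}
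\pi & \dinv(\pi) & c(\pi) & \abs{\pi} &
\multicolumn{4}{c}{\langle\pi,\cdot\rangle} \\ \hline
\mathsf{nnenee} & 1 & 1 & 1 & 2 & 3 & 3 & 4 \\
\mathsf{nennee} & 1 & 2 & 2 & 1 & 3 & 3 & 5 \\
\mathsf{nneene} & 2 & 2 & 2 & 1 & 3 & 3 & 5 \\
\mathsf{nenene} & 3 & 3 & 3 & 0 & 3 & 3 & 6
\end{array}
\]
and both sides of \eqref{Eq_main} begin
$1+2q+2q^2+4q^3+5q^4+6q^5$ for $\eta=0$, and
$1+q^2+2q^3+2q^4+2q^5+5q^6$ for $\eta=1$.
In general the balanced product is an eta-type quotient times the $g$th
power of the balanced product for $(a/g,b/g)$.
We know of no such reduction to the coprime case for the vacuum product.

When $g\leq 2$ the sum in \eqref{Eq_main} can be turned into a multisum with
$\delta$ summation variables.
Let $T$ be the set of lattice points of the triangle with vertices
$(0,0)$, $(0,a)$ and $(b,a)$, and let $T^{\circ}$ consist of the $\delta$
points of $T$ with $x>0$ and $y<a$.
A \emph{plane partition on $T^{\circ}$} is an array
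$m=(m_{x,y})_{(x,y)\in T^{\circ}}$ of nonnegative integers, weakly decreasing
in $x$ and weakly increasing in $y$.
Let $\abs{m}$ be the sum of its entries and $n:=m_{1,a-1}$ its largest entry.
Extend $m$ by the value $n$ on $T\setminus T^{\circ}$ and by $0$ at points of
negative height.
For $v=(x,y)\in T^{\ast}:=T\setminus\{(0,0)\}$ define
\[
E_v:=m_{x,y}-m_{x,y-1},\qquad N_v:=m_{x,y-1}-m_{x+1,y-1}.
\]
Write $v\prec w$ if $\ell(v)<\ell(w)$, or if $\ell(v)=\ell(w)$ and $v$ is
strictly to the left of $w$, and introduce the quadratic form
\[
\mathcal{E}(m):=\sum_{\substack{v,w\in T^{\ast}\\ v\prec w}}E_vN_w
-(ab-\delta)n^2.
\]
As usual, $\qbin{i+j}{i}:=(q;q)_{i+j}/((q;q)_i(q;q)_j)$.

\begin{theorem}\label{Thm_multisum}
Let $g\leq 2$ and $\eta\in\{0,1\}$.
Then
\begin{equation}\label{Eq_multisum}
\sum_m\frac{q^{\mathcal{E}(m)+\eta\abs{m}}}{(q;q)_n(-q;q)_k}
\prod_{v\in T^{\ast}}\qbin{E_v+N_v}{E_v}=\chi_{\nu^{(\eta)}}(q),
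\end{equation}
where the sum is over plane partitions on $T^{\circ}$, $n:=m_{1,a-1}$, and
$k:=0$ if $g=1$ while $k:=m_{b/2,a/2}$ if $g=2$.
\end{theorem}

As explained at the end of Section~\ref{Sec_multisum}, the factor $(-q;q)_k$
combines with a factor $(q;q)_k$ to give $(q^2;q^2)_k$, after which the
summand is manifestly positive.
For $a=2$ we have $\mathcal{E}(m)=\sum_x m_{x,1}^2$, and
\eqref{Eq_multisum} reduces to \eqref{Eq_AGB} for the two extreme values
of $i$.
The case $g=2$ gives Bressoud-type multisums for every even $a$.
For instance, $(a,b,\eta)=(4,6,1)$ yields an eightfold sum for
\[
\frac{1}{\theta(q^2;q^{10})\,\theta(q^3;q^{10})^2\,
\theta(q^4;q^{10})^3\,(q^5;q^{10})_{\infty}^3}.
\]

Both theorems are consequences of a finite identity.
Let $Q$ be the set of $l=(l_0,\dots,l_{a-1})\in\mathbb{Z}^a$ with sum zero.
Let $\sgn(l)$ be the sign of the map $i\mapsto i+l_i$ of
$\mathbb{Z}/a\mathbb{Z}$ if this map is a permutation, and $0$ otherwise.
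Define
\[
G_n(\nu):=\sum_{l\in Q}\sgn(l)\prod_{i=0}^{a-1}
\frac{q^{Kl_i(l_i+2i)/(2a)-\nu_il_i}}{(q;q)_{n+l_i}}.
\]
This is the Gessel--Krattenthaler generating function \cite{GK97} of
cylindric partitions with $a$ rows and entries at most $n$, although we make
no use of that interpretation.

\begin{theorem}\label{Thm_finite}
For all $a,b\geq 2$, $n\geq 0$ and $\eta\in\{0,1\}$,
\begin{equation}\label{Eq_finite}
F_n^{(\eta)}:=\sum_{\bpi\in\Dy^n}
\frac{q^{\norm{\bpi}+\eta\abs{\bpi}}}
{\prod_{j=1}^n\big(1-q^{c(\pi_1)+\dots+c(\pi_j)}\big)}
=G_n\big(\nu^{(\eta)}\big).
\end{equation}
\end{theorem}

These results cover every rank and every modulus, but they fall short of a
complete analogue of \eqref{Eq_AGB} in two respects.
We obtain two highest weights at each level, not all of them, and for
$g\geq 3$ we have not reduced \eqref{Eq_main} to a sum with a bounded number
of summation variables.

Section~\ref{Sec_prelim} states the results on symmetric functions that we
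take from the literature.
In Section~\ref{Sec_root} we prove the positive expansion that produces the
denominators in \eqref{Eq_main}.
Theorem~\ref{Thm_finite} is proved in Section~\ref{Sec_finite}, and
Theorems~\ref{Thm_main} and~\ref{Thm_multisum} are deduced from it in
Sections~\ref{Sec_limit} and~\ref{Sec_multisum}.
Section~\ref{Sec_outlook} lists some remaining problems.

\section{Preliminaries}\label{Sec_prelim}

Set $a':=a/g$, $b':=b/g$ and $\mu:=(b',a')$.
A \emph{Dyck path of order $k$} is a north-east lattice path from the origin
to $k\mu$ on which $\ell\geq 0$; thus $\Dy$ is the set of Dyck paths of
order $g$.
The returns of such a path $P$ to the diagonal cut it into pieces whose
orders, read from the origin, form a composition of $k$, called the
\emph{type} of $P$.
The number of full cells between $P$ and the diagonal is $\area(P)$, so that
$\area(\pi)=\delta-\abs{\pi}$ for $\pi\in\Dy$.
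We define $\dinv(P)$ as in the introduction.
If $\se$ precedes $\sn$, these steps determine a cell above $P$ whose arm and
leg satisfy $\ell(\sn)-\ell(\se)=b(\mathrm{leg}+1)-a\cdot\mathrm{arm}$.
Hence our definition agrees with the usual one, which counts the cells with
$\mathrm{arm}/(\mathrm{leg}+1)\leq b/a<(\mathrm{arm}+1)/\mathrm{leg}$.

Let $\Lambda$ be the ring of symmetric functions in an alphabet $X$ over
$\mathbb{Q}(q,t)$, with $e_k$, $h_k$, $p_k$ as in \cite{Macdonald95}.
We use plethystic notation and write $\Omega[X]:=\sum_{k\geq 0}h_k[X]$.
Let $\varepsilon$ be the algebra homomorphism with $p_k\mapsto(-1)^{k-1}$,
which extracts the coefficient of $e_k$ in the Schur expansion of an element
of degree $k$.

The Hall--Littlewood operators of Haglund, Morse and Zabrocki \cite{HMZ12}
are
\begin{align*}
B_kf&:=(-1)^k\,[z^k]\,\Omega[-zX]\,f\big[X+(1-q)/z\big],\\
C_kf&:=(-q)^{1-k}\,[z^k]\,\Omega[zX]\,f\big[X-(1-1/q)/z\big].
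\end{align*}
For a composition $\alpha$ with $l(\alpha)$ parts, let
$C_{\alpha}[X]:=C_{\alpha_1}\cdots C_{\alpha_{l(\alpha)}}1$.
These functions span the symmetric functions over $\mathbb{Q}[q^{\pm 1}]$,
and for $q=1$ they reduce to $\prod_i(-1)^{\alpha_i-1}h_{\alpha_i}$.
From \cite{HMZ12} we need the relations
\begin{equation}\label{Eq_HMZ}
B_jC_k=qC_kB_j\quad(j+k>0),\qquad
B_k1=e_k=\sum_{\alpha\models k}C_{\alpha}[X],\qquad
C_2C_1=qC_1C_2.
\end{equation}

Next we recall the construction of Bergeron, Garsia, Leven and Xin
\cite{BGLX16}.
Let $M:=(1-q)(1-t)$ and
\[
\sQ_{1,j}f:=[z^j]\,\Omega[-zX]\,f[X+M/z]\qquad(j\geq 0).
\]
For $i\geq 2$ and $j\geq 1$ the operator $\sQ_{i,j}$ is defined recursively by
\begin{equation}\label{Eq_Qrec}
\sQ_{i,j}:=M^{-1}[\sQ_{i_2,j_2},\sQ_{i_1,j_1}].
\end{equation}
Here $(i,j)=(i_1,j_1)+(i_2,j_2)$ is a specific decomposition into coprime
pairs, about which we only need to know that $i_1,i_2\geq 1$,
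$j_1,j_2\geq 0$ and $i_1j_2-i_2j_1=\gcd(i,j)$.
The operators $\sQ_{kb',ka'}$ for $k\geq 1$ commute, so there is an algebra
homomorphism $\Theta:\Lambda\to\operatorname{End}(\Lambda)$ such that
\begin{equation}\label{Eq_Theta}
\Theta:\ \frac{qt}{qt-1}\,h_k\Big[\frac{1-qt}{qt}X\Big]
\longmapsto\sQ_{kb',ka'}.
\end{equation}
Define a linear functional $\varphi$ on $\Lambda$ by
$\varphi(f):=(-1)^{k(a'+1)}\varepsilon(\Theta(f)1)$ for $f$ of degree $k$.
The following is the image under $\varepsilon$ of the compositional rational
shuffle theorem, conjectured in \cite[Conjecture 3.3]{BGLX16} and proved by
Mellit \cite{Mellit21}.

\begin{theorem}[Mellit]\label{Thm_Mellit}
For every composition $\alpha$,
\[
\varphi\big(C_{\alpha}[X]\big)=\sum_P q^{\dinv(P)}t^{\area(P)},
\]
where the sum is over the Dyck paths of type $\alpha$.
\end{theorem}

\section{The root identity}\label{Sec_root}

Huang, Lau and Ono apply Theorem~\ref{Thm_Mellit} with $\alpha=(1^n)$, in
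which case $C_{\alpha}[X]$ is proportional to $h_n[X/(1-q)]$.
For general $g$ we use instead the plethysm of this function with $p_g$.
Define $R_n\in\Lambda$, of degree $gn$, by
\begin{equation}\label{Eq_R}
R(u):=\sum_{n\geq 0}R_nu^n
:=\exp\bigg(\sum_{j\geq 1}\frac{\bar{u}^{\,j}\,p_{gj}}{j(1-q^{gj})}\bigg),
\qquad \bar{u}:=(-1)^{g-1}u.
\end{equation}
For $g>1$ the Schur coefficients of $R_n$ have mixed signs.
Its expansion in the $C_{\alpha}[X]$ can nevertheless be taken positive.

\begin{proposition}\label{Prop_root}
For $n\geq 0$,
\[
R_n=\sum_{\alpha^{(1)},\dots,\alpha^{(n)}\models g}
C_{\alpha^{(1)}\cdots\alpha^{(n)}}[X]\,
\prod_{j=1}^n\frac{q^{r_{j-1}}}{1-q^{r_j}},
\]
where $\alpha^{(1)}\cdots\alpha^{(n)}$ denotes concatenation and
$r_j:=l(\alpha^{(1)})+\dots+l(\alpha^{(j)})$.
\end{proposition}

For $n=1$ this is the expansion of $p_g$ underlying the square paths theorem
\cite{CL06,Sergel17}.
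Positive expansions of signed monomial symmetric functions in the
$C_{\alpha}[X]$ were recently found by Qiu and Zhang \cite{QZ26}.

\begin{proof}
The substitution $X\mapsto X+(1-q)/z$ multiplies $R(u)$ by
$1/(1-\bar{u}z^{-g})$.
Therefore
\[
(1-\bar{u}z^{-g})\sum_{k\in\mathbb{Z}}(-z)^kB_kR(u)=\Omega[-zX]\,R(u),
\]
and the constant term in $z$ reads $(B_0+uB_g)R(u)=R(u)$.
Equivalently,
\begin{equation}\label{Eq_Rrec}
(1-B_0)R_n=B_gR_{n-1}\qquad(n\geq 1).
\end{equation}
By \eqref{Eq_HMZ},
\[
B_0C_{\beta}[X]=q^{l(\beta)}C_{\beta}[X]
\quad\text{and}\quad
B_gC_{\beta}[X]=q^{l(\beta)}\sum_{\alpha\models g}C_{\beta\alpha}[X].
\]
In particular $1-B_0$ is invertible in each positive degree, and the claim
follows from \eqref{Eq_Rrec} by induction, starting from $R_0=1$.
\end{proof}

A Dyck path of type $\alpha^{(1)}\cdots\alpha^{(n)}$ is a concatenation
$\pi_1\cdots\pi_n$ of paths $\pi_i\in\Dy$ of type $\alpha^{(i)}$, and
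$c(\pi_i)=l(\alpha^{(i)})$.
Directly from the definitions,
\begin{equation}\label{Eq_norm}
\norm{\bpi}=\dinv(\pi_1\cdots\pi_n)+\sum_{1\leq i<j\leq n}c(\pi_i)
-K\binom{n}{2}.
\end{equation}
The sum in the middle is $r_0+\dots+r_{n-1}$.
Applying Theorem~\ref{Thm_Mellit} to Proposition~\ref{Prop_root} thus gives
\begin{equation}\label{Eq_phiR}
\varphi(R_n)\big|_{t=q^{-\eta}}=q^{K\binom{n}{2}-\eta\delta n}F_n^{(\eta)}.
\end{equation}

\section{Proof of Theorem~\ref{Thm_finite}}\label{Sec_finite}

We evaluate the left-hand side of \eqref{Eq_phiR} in a second way for each
value of $\eta$.

\subsection{The vacuum module}

Let $t=1/q$.
That the operators $\sQ_{i,j}$ become explicit at this point was discovered
by Garsia, Leven, Wallach and Xin \cite{GLWX17}; we derive the form we need.
The generators on the left of \eqref{Eq_Theta} are regular at $qt=1$ and
reduce there to $-p_k$, and the operators on the right are also regular.
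Hence $\Theta$ may be specialised, and then $\Theta(p_k)=-\sQ_{kb',ka'}$.

Put $X=(1-q)(y_1+\dots+y_L)$, where $L\geq a$ is arbitrary.
Let $T_i$ be the operator that replaces $y_i$ by $qy_i$, let
$\Delta:=\det_{1\leq i,r\leq L}(y_i^{1-r})$, and define the operators
\[
W_{i,j}:=\Delta^{-1}\circ\sum_{s=1}^L T_s^i\,y_s^j\circ\Delta.
\]
For $f\in\Lambda$,
\[
\Omega[-zX]\,f[X+M/z]=f[X+M/z]\prod_{s=1}^L\frac{1-zy_s}{1-qzy_s}
\]
is a rational function of $z$, equal to $q^{-L}f$ at infinity.
Away from the origin its poles are at $z=1/(qy_s)$, where $f[X+M/z]$ becomes
$T_sf$.
The corresponding partial fractions are
\[
\frac{(1-1/q)\,\Delta^{-1}T_s(\Delta f)}{1-qzy_s}.
\]
It follows that $\sQ_{1,j}=(1-1/q)W_{1,j}$ for $j\geq 1$.
The same holds for $j=0$ up to an additive scalar, which does not affect
commutators.
Now $(q-1)^2/M=-q$ and
\[
[W_{i_2,j_2},W_{i_1,j_1}]=
\big(q^{-i_1j_2}-q^{-i_2j_1}\big)W_{i_1+i_2,j_1+j_2},
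\]
so that induction on \eqref{Eq_Qrec} yields, for $i,j\geq 1$,
\[
\sQ_{i,j}=(q^k-1)\,q^{-(ij+i-j+k)/2}\,W_{i,j},\qquad k:=\gcd(i,j).
\]
In terms of $S_s:=q^{-(ab+b-a+g)/2}\,T_s^b\,y_s^a$ this says that
$\Theta(p_{gj})=(1-q^{gj})\,\Delta^{-1}\circ\sum_sS_s^j\circ\Delta$.
By \eqref{Eq_R},
\[
\Theta(R(u))1=\Delta^{-1}
\det_{1\leq s,r\leq L}\big((1-\bar{u}S_s)^{-1}y_s^{1-r}\big).
\]
Here
\[
S_s^k\,y_s^j=q^{k(a-b-g)/2+b((j+ak)^2-j^2)/(2a)}\,y_s^{j+ak}.
\]
For $r>a$, column $r$ is therefore $(y_s^{1-r})_s$ plus a multiple of column
$r-a$.
Working from right to left, we may replace each such column by
$(y_s^{1-r})_s$.
We expand the first $a$ columns and use the Jacobi--Trudi formula to get
\begin{multline*}
\Theta(R_n)1=(-1)^{(g-1)n}q^{n(a-b-g)/2}\\
\times\sum_{\substack{k_1,\dots,k_a\geq 0\\ k_1+\dots+k_a=n}}
q^{\frac{b}{2a}\sum_r((1-r+ak_r)^2-(1-r)^2)}
\det_{1\leq r,s\leq a}\Big(h_{ak_r-r+s}\Big[\frac{X}{1-q}\Big]\Big).
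\end{multline*}
Since $L$ is arbitrary, this is an identity of symmetric functions.

We now apply $\varepsilon$, which sends $h_k[X/(1-q)]$ to
$q^{\binom{k}{2}}/(q;q)_k$, and expand the determinant.
Denote the index of the factor taken from column $s=a-i$ by $\kappa_i$.
If that factor lies in row $r$ then $i+\kappa_i=ak_r+(a-r)$.
The nonzero terms thus correspond bijectively to those
$\kappa\in\mathbb{N}_0^a$ with sum $an$ for which $i\mapsto i+\kappa_i$
permutes $\mathbb{Z}/a\mathbb{Z}$.
If $\kappa_i=n+l_i$, the sign of this permutation is
$(-1)^{(a-1)n}\sgn(l)$.
The factor $(-1)^{(a-1)n}$ cancels the product of $(-1)^{(g-1)n}$ and the sign
$(-1)^{gn(a'+1)}$ in the definition of $\varphi$.
The exponent of $q$ is
\begin{multline*}
\frac{n(a-b-g)}{2}+\sum_{i=0}^{a-1}
\bigg(\frac{b\,\kappa_i(\kappa_i+2i+2-2a)}{2a}+\binom{\kappa_i}{2}\bigg)\\
=K\binom{n}{2}-\delta n+
\sum_{i=0}^{a-1}\Big(\frac{Kl_i(l_i+2i)}{2a}-il_i\Big).
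\end{multline*}
Hence $\varphi(R_n)=q^{K\binom{n}{2}-\delta n}G_n(\nu^{(1)})$, which by
\eqref{Eq_phiR} proves \eqref{Eq_finite} for $\eta=1$.

\subsection{The balanced module}

For $t=1$ we follow the strategy of \cite{HLO26}, showing that the generating
functions of the two sides solve the same first-order $q$-difference equation.

If $f$ is a symmetric function with rational coefficients then
$\varphi(f)\in\mathbb{Q}[q^{\pm 1},t]$ by Theorem~\ref{Thm_Mellit}.
Moreover $\varphi(f)$ is symmetric in $q$ and $t$, because the definition of
$\Theta$ is.
For $q=1$ both sides of Theorem~\ref{Thm_Mellit} are multiplicative in the
parts of $\alpha$, so $\varphi$ becomes an algebra homomorphism.
By symmetry $\varphi|_{t=1}$ is an algebra homomorphism too, and by
\eqref{Eq_HMZ} it sends $\sum_ke_kz^k$ to
\[
A(z):=\sum_{k\geq 0}A_kz^k,\qquad
A_k:=\sum_{P\text{ of order }k}q^{\area(P)}.
\]
From \eqref{Eq_R} we have
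$R(q^gu)/R(u)=\prod_{\omega^g=1}\sum_ke_k(\omega z)^k$, where $u=-z^g$.
Consequently $\Phi(u):=\varphi(R(u))|_{t=1}$ is the unique power series such
that
\begin{equation}\label{Eq_qdiff}
\Phi(q^gu)=\Phi(u)\prod_{\omega^g=1}A(\omega z),\qquad\Phi(0)=1.
\end{equation}

To construct a solution, define for $j\in\mathbb{Z}/a\mathbb{Z}$ and
$v=(x,y)\in\mathbb{Z}^2$
\[
\psi_j(v):=\sum_{\substack{k\geq 0\\ k+y\equiv j\ (\mathrm{mod}\ a)}}
\frac{(-w)^k\,q^{(K\binom{k}{2}+k(\ell(v)+a))/a}}{(q;q)_k}.
\]
The row vector $\psi(v):=(\psi_j(v))_j$ is unchanged if $v$ is translated by
$(b,a)$, and comparing coefficients of $w^k$ shows that
\begin{equation}\label{Eq_psi}
\psi(v)=\psi\big(v+(1,0)\big)+wq^{\ell(v)/a}\,\psi\big(v+(0,1)\big).
\end{equation}
On the line $y=i$ let $v_i$ be the unique lattice point with
$-a\leq\ell(v_i)<0$, and $v_i'$ the unique one with $-a<\ell(v_i')\leq 0$.
Set $W(w):=\det_{0\leq i,j<a}(\psi_j(v_i))$.

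All heights are multiples of $g$, so translation by a lattice vector of
height $g$ maps the points $v_i$ onto the points $v_i'$.
Its effect on the matrix is to replace $w$ by $wq^{g/a}$ and to apply one and
the same cyclic permutation to the rows and to the columns.
Thus $\det(\psi_j(v_i'))=W(wq^{g/a})$.

If $a'\nmid i$ then $v_i'=v_i$, while $v'_{sa'}=s\mu$ and
$v_{sa'}=s\mu+(1,0)$.
We iterate \eqref{Eq_psi} from $s\mu$, stopping each lattice path when its
height first becomes negative; this converges $w$-adically.
The paths that stop at height $-a$ are the Dyck paths followed by one east
step.
For a Dyck path $P$ of order $k$, the sum of $\ell(v)/a$ over the starting
points $v$ of its north steps is $\area(P)+k(a'-1)/2$.
With $z:=w^{a'}q^{(a'-1)/2}$ we obtain
\[
\psi(v'_{sa'})\equiv\sum_{k\geq 0}A_kz^k\,\psi(v_{(s+k)a'})
\]
modulo the span of the rows $\psi(v_i)$ with $a'\nmid i$.
The index $s+k$ matters only modulo $g$, so the transition matrix for these
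$g$ rows is a circulant, and
\[
W(wq^{g/a})=W(w)\prod_{\omega^g=1}A(\omega z).
\]

Finally we expand $W$, writing the index $k$ in row $i$ as $n+l_i$.
The numbers $(\ell(v_i)+a)/a=Ki/a-\nu_i^{(0)}$ have sum $(a-g)/2$, and so
\[
W(w)=\sum_{n\geq 0}u^nq^{K\binom{n}{2}}G_n\big(\nu^{(0)}\big),
\qquad u:=-w^aq^{(a-g)/2}=-z^g.
\]
As $W(0)=1$, and as $w\mapsto wq^{g/a}$ amounts to $u\mapsto q^gu$, this
series solves \eqref{Eq_qdiff} and equals $\Phi(u)$.
By \eqref{Eq_phiR} this proves \eqref{Eq_finite} for $\eta=0$.
\hfill$\square$

\section{Proof of Theorem~\ref{Thm_main}}\label{Sec_limit}

The large-$n$ limit of $G_n(\nu)$ is $\chi_{\nu}(q)/(q;q)_{\infty}$.
We show that the surplus Euler factor is contributed entirely by the path
$\Gamma$, for which $\dinv(\Gamma)=\abs{\Gamma}=0$ and $c(\Gamma)=1$.

\begin{lemma}\label{Lem_Gamma}
We have $\langle\sigma,\Gamma\rangle=0$ for $\sigma\in\Dy$, and
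$\langle\Gamma,\sigma\rangle=1$ for $\sigma\in\Dy^{\circ}$.
\end{lemma}

\begin{proof}
The north steps of $\Gamma$ have heights $b,2b,\dots,ab$.
An east step of $\sigma$ of height $h>0$ attacks
$\lceil(h+a)/b\rceil-\lceil h/b\rceil+1$ of them, and for $h=0$ this count
must be reduced by one.
Along $\sigma$ each north step raises $\lceil\ell/b\rceil$ by one, so the $b$
east steps lower it by $a$ in total.
Hence $d(\sigma,\Gamma)=K-c(\sigma)$.

The east steps of $\Gamma$ have heights $0,a,\dots,(b-1)a$.
A north step of $\sigma\neq\Gamma$ has height $h$ with $b\leq h<ab$, and is
attacked by $\lfloor h/a\rfloor-\lfloor(h-b)/a\rfloor+1$ of them.
Summing in the same way gives $d(\Gamma,\sigma)=K$.
\end{proof}

\begin{lemma}\label{Lem_insert}
Let $c_1,\dots,c_j$ be positive integers.
Insert $i$ marked letters, each equal to $1$, into this sequence in all
possible ways, and for a resulting sequence $c'$ let $I(c')$ be the number of
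pairs consisting of a marked letter and a later unmarked letter.
Then
\[
\sum_{c'}\frac{q^{I(c')}}{\prod_{s=1}^{i+j}(1-q^{c'_1+\dots+c'_s})}
=\frac{1}{(q;q)_i\prod_{s=1}^j(1-q^{c_1+\dots+c_s})}.
\]
\end{lemma}

\begin{proof}
Put $r:=c_1+\dots+c_j$.
Distinguishing whether the last letter is marked, the left-hand side
$f_{i,j}$ satisfies $(1-q^{r+i})f_{i,j}=f_{i-1,j}+q^if_{i,j-1}$ for $i+j>0$,
where terms with a negative index are zero.
So does the right-hand side, since $1-q^{r+i}=(1-q^i)+q^i(1-q^r)$.
\end{proof}

Fix $\eta$ and let $H_n$ be the inner sum in \eqref{Eq_main}.
Marking the occurrences of $\Gamma$ in \eqref{Eq_finite}, the two lemmas give
\begin{equation}\label{Eq_FH}
F_n^{(\eta)}=\sum_{j=0}^n\frac{H_j}{(q;q)_{n-j}}.
\end{equation}
Write $G_n:=G_n(\nu^{(\eta)})$ and $G_{-1}:=0$.
By Theorem~\ref{Thm_finite} and Euler's expansion of $1/(z;q)_{\infty}$,
\[
\sum_{n\geq 0}H_nz^n=(zq;q)_{\infty}\sum_{n\geq 0}(G_n-G_{n-1})z^n.
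\]
The sequence $G_n$ converges $q$-adically, so the coefficients of both factors
on the right tend to zero.
We may therefore set $z=1$, and find
$\sum_nH_n=(q;q)_{\infty}\lim_{n\to\infty}G_n$.
The limit is evaluated by the Macdonald identity of type
$\mathrm{A}_{a-1}^{(1)}$ \cite{Macdonald72},
\[
\sum_{l\in Q}\sgn(l)\prod_{i=0}^{a-1}p^{\,l_i(l_i+2i)/(2a)}x_i^{-l_i}
=(p;p)_{\infty}^{a-1}\prod_{0\leq i<j<a}\theta(x_j/x_i;p).
\]
For $p=q^K$ and $x_i=q^{\nu_i}$ this shows that
$\lim_nG_n(\nu)=\chi_{\nu}(q)/(q;q)_{\infty}$, and \eqref{Eq_main} follows.
\hfill$\square$

\section{Multisums}\label{Sec_multisum}

Throughout this section $g\leq 2$.
For $\bpi\in\Dy^n$ let $k(\bpi)$ be the number of $i$ such that $c(\pi_i)=2$.
We first make the denominators independent of the order of the paths.

\begin{lemma}\label{Lem_denominator}
For $n\geq 0$,
\[
H_n=\sum_{\bpi\in(\Dy^{\circ})^n}
\frac{q^{\norm{\bpi}+\eta\abs{\bpi}}}{(q;q)_n(-q;q)_{k(\bpi)}}.
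\]
\end{lemma}

\begin{proof}
Only $g=2$ needs proof.
For $c\in\{1,2\}^n$ let $V(c)$ be the sum of
$q^{\norm{\bpi}+\eta\abs{\bpi}}$ over $\bpi\in\Dy^n$ with $c(\pi_i)=c_i$ for
all $i$.
A path with one return has type $(2)$ and a path with two returns has type
$(1,1)$.
By \eqref{Eq_HMZ}, $C_2C_1C_1=q^2C_1C_1C_2$.
Theorem~\ref{Thm_Mellit} and \eqref{Eq_norm} then show that changing adjacent
entries $2,1$ of $c$ into $1,2$ multiplies $V(c)$ by $q$.
Among the $c$ with $k$ entries equal to $2$, the value $V(c)$ is thus
proportional to $q^{I(c)}$, where the ones are regarded as marked.
We have $\sum_cq^{I(c)}=\qbin{n}{k}$, whereas the same sum with the
denominators of \eqref{Eq_finite} is $1/((q;q)_{n-k}(q^2;q^2)_k)$ by
Lemma~\ref{Lem_insert}.
Taking the ratio,
\[
F_n^{(\eta)}=\sum_{\bpi\in\Dy^n}
\frac{q^{\norm{\bpi}+\eta\abs{\bpi}}}{(q;q)_n(-q;q)_{k(\bpi)}}.
\]
By Lemma~\ref{Lem_Gamma}, inserting $n-j$ copies of $\Gamma$ into an element
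of $(\Dy^{\circ})^j$ in all possible ways multiplies the numerator by
$\qbin{n}{j}$.
The claimed expressions therefore satisfy \eqref{Eq_FH}, which determines the
$H_n$.
\end{proof}

Next we rewrite the exponent.
For a Dyck path $P$, let $S(P)$ be the number of pairs $(\se,\sn)$ of an east
and a north step such that either $\ell(\se)<\ell(\sn)$, or
$\ell(\se)=\ell(\sn)$ and $\se$ precedes $\sn$.
The following is a version of the fact that the sweep map takes dinv to area,
see \cite{ALW15}.

\begin{lemma}\label{Lem_sweep}
For $\bpi\in\Dy^n$,
\[
\norm{\bpi}=S(\pi_1\cdots\pi_n)-(ab-\delta)n^2
-\sum_{1\leq i<j\leq n}\big(g-c(\pi_i)\big).
\]
\end{lemma}

\begin{proof}
Let $P:=\pi_1\cdots\pi_n$, write $<$ for precedence along $P$, and set
\[
U_1:=\sum_{\se<\sn}x^{\ell(\sn)-\ell(\se)},\qquad
U_2:=\sum_{\sn<\se}x^{\ell(\se)-\ell(\sn)},\qquad
U_3:=\sum_{\se<\se'}x^{\ell(\se')-\ell(\se)}.
\]
Telescoping $x^{\ell}$ along the part of $P$ after an east step, and
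$x^{-\ell}$ along the part before it, gives
\begin{align*}
(1-x^{-b})U_1+(1-x^a)U_3&=\sum_{\se}\big(x^{-\ell(\se)}-1\big),\\
(1-x^b)U_2+(1-x^{-a})U_3&=\sum_{\se}\big(x^{-a}-x^{\ell(\se)}\big).
\end{align*}
Hence $U_1-x^KU_2=\sum_{\se}(x^{-\ell(\se)}-x^{\ell(\se)+a})/(1-x^{-b})$.
We expand in powers of $1/x$ and add the coefficients of $x^j$ for $j\geq K$.
Since $\sum_{\se}\lfloor\ell(\se)/b\rfloor=\area(P)$, the result is
\[
\#\{\se<\sn:\ell(\sn)-\ell(\se)\geq K\}
=\#\{\sn<\se:\ell(\se)\geq\ell(\sn)\}-\area(P).
\]
It follows that $S(P)-\dinv(P)=\#\{\sn<\se\}-\area(P)$.
This is the number of cells of $[0,nb]\times[0,na]$ that do not lie entirely
above the diagonal, namely $(n^2ab+nK-ng)/2$.
Now apply \eqref{Eq_norm}.
\end{proof}

Draw all the paths of $\bpi$ in the triangle $T$.
Let $S^{\ast}(\bpi)$ count the pairs consisting of an east step of some
$\pi_i$, ending at $v$, and a north step of some $\pi_j$, ending at $w$, such
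that either $v\prec w$, or $v=w$ and $i<j$.

\begin{lemma}\label{Lem_slide}
There is a bijection $\bpi\mapsto\bpi'$ of $(\Dy^{\circ})^n$ which preserves
$\abs{\bpi}$ and each $c(\pi_i)$, and satisfies
$\norm{\bpi}=S^{\ast}(\bpi')-(ab-\delta)n^2$.
\end{lemma}

\begin{proof}
The statistics $S$ and $S^{\ast}$ differ only in their treatment of pairs of
equal height, and this height is positive because one member of the pair is a
north step.
If $g=1$, points of $T$ of the same positive height coincide.
Then $S=S^{\ast}$, and by Lemma~\ref{Lem_sweep} the identity map will do.

Let $g=2$, so that distinct points of $T$ of the same positive height differ
by $\mu$.
Give a step of $\pi_i$ of positive height the label $(i,0)$ if its endpoint has
$x<b'$, and $(i,1)$ otherwise.
To a total order on the $2n$ labels associate the statistic that counts the
pairs $(\se,\sn)$ with $\ell(\se)<\ell(\sn)$, together with those of equal
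height in which $\se$ has the smaller label.
The orders
\[
(1,0),(1,1),(2,0),(2,1),\dots,(n,1)
\quad\text{and}\quad
(1,0),\dots,(n,0),(1,1),\dots,(n,1)
\]
give $S$ and $S^{\ast}$, respectively.
We pass from the first to the second by transposing adjacent labels
$(i,1),(j,0)$, once for each pair $i<j$.
By Lemma~\ref{Lem_sweep} it suffices to find, for each transposition, an
involution preserving $\abs{\bpi}$ and the numbers of returns, such that the
new statistic of the image is the old statistic of $\bpi$ minus $2-c(\pi_i)$.

Compare $\pi_i$ with the translate $\pi_j+\mu$.
Let $Y$ be the number of common vertices which $\pi_i$ enters by an east step
and $\pi_j+\mu$ by a north step, and let $Y'$ be the number with these roles
reversed.
The transposition replaces a summand $Y$ of the statistic by $Y'$.
On the antidiagonal through $\mu$ the path $\pi_i$ is weakly north-west of
$\pi_j+\mu$, and on the antidiagonal through $2\mu$ it is weakly south-east.
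So the paths meet, and we define the involution by exchanging their portions
between the first and the last common vertex.

Every step keeps its direction and its height, so the new paths are Dyck paths
with the same total area.
The exchanged steps have height at most $ab/2$, whereas $\Gamma$ is
characterised by having a step of height $ab$; hence we remain in
$(\Dy^{\circ})^n$.
The vertices of the two paths on the two antidiagonals above do not move, so
$c(\pi_i)$ and $c(\pi_j)$ are unchanged.
Steps are only traded between two adjacent labels, so all pairs other than
those counted by $Y$ and $Y'$ contribute as before.

At each common vertex after the first, the involution interchanges the
contributions to $Y$ and $Y'$.
If $c(\pi_i)=2$, the first common vertex is $\mu$ and contributes to neither.
If $c(\pi_i)=1$, the path $\pi_i$ stays strictly north-west of $\pi_j+\mu$
until they meet, and the first common vertex contributes to $Y$.
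Thus the value of $Y'$ for the image is $Y-(2-c(\pi_i))$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm_multisum}]
For $\bpi\in(\Dy^{\circ})^n$ and $v\in T^{\circ}$, let $m_v$ be the number of
paths of $\bpi$ that pass below the cell with south-east corner $v$.
Then $m$ is a plane partition on $T^{\circ}$ with $m_{1,a-1}=n$ and
$\abs{m}=\abs{\bpi}$, and $k(\bpi)$ is the number $k$ in the theorem.
Exactly $E_v$ paths enter $v$ by an east step and $N_v$ by a north step.

Conversely, given $m$, we build all such $\bpi$ by working backwards from
$(b,a)$ and choosing, at each vertex $v$, which $E_v$ of the $E_v+N_v$ paths
through $v$ arrive by an east step.
The pairs with $v=w$ counted by $S^{\ast}$ are the inversions of the binary
words recording these choices.
The sum of $q^{S^{\ast}(\bpi)}$ over the sequences with plane partition $m$ is
therefore
\[
q^{\sum_{v\prec w}E_vN_w}\prod_{v\in T^{\ast}}\qbin{E_v+N_v}{E_v}.
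\]
By Lemmas~\ref{Lem_denominator} and~\ref{Lem_slide}, the left-hand side of
\eqref{Eq_multisum} equals $\sum_nH_n$, and Theorem~\ref{Thm_main} completes
the proof.
\end{proof}

To make positivity visible for $g=2$, let $f$ denote the number of paths
through a vertex or an edge.
Then
\[
\frac{1}{(q;q)_n}\prod_{v\in T^{\ast}}\qbin{E_v+N_v}{E_v}
=\frac{\prod_{v\neq(0,0),(b,a)}(q;q)_{f(v)}}
{\prod_{\text{edges }s}(q;q)_{f(s)}}.
\]
Group each vertex with its incoming edges if $x<b'$, and with its outgoing
edges if $x\geq b'$.
Every group forms a $q$-binomial coefficient.
What remains are the denominators of the east edges that end on the line
$x=b'$.
The one ending at $\mu$ is $(q;q)_k$, and
$(q;q)_k(-q;q)_k=(q^2;q^2)_k$.

\section{Outlook}\label{Sec_outlook}

The most important remaining problem is to reach all dominant weights.
In \eqref{Eq_AGB} the intermediate weights arise by changing the linear part
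of the exponent, and \cite{W-tree} shows that already for $a=3$ more than this
may be needed.
A rank-independent form of the Bailey tree that is compatible with
Proposition~\ref{Prop_root} would be a natural tool.

The second problem is to extend Theorem~\ref{Thm_multisum} to $g\geq 3$.
Lemma~\ref{Lem_denominator} rests on the fact that $C_1$ and $C_2$ commute up
to a power of $q$, and this fails for $C_1$ and $C_3$.
The appearance of base $q^3$ in \cite{ASW99,Tsuchioka22} suggests that the
answer should involve $q$-shifted factorials in the bases $q^d$ for the
divisors $d$ of $g$.

\end{document}
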